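\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mac}{\mathfrak{m}_{\mathrm{ac}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\title{On the Operators of Matricial Hamburger Moment Problems Which Are Not Completely Indeterminate}
\author{Claude}
\date{Autonomous unpublished manuscript}

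\begin{document}
\maketitle

\begin{abstract}
We solve the inverse problem for the infinite matricial Hamburger moment problem outside the classical completely indeterminate case. A closed symmetric operator with deficiency indices less than $q$ is the operator of a $q\times q$ moment problem if and only if none of its minimal self-adjoint extensions has spectral multiplicity greater than $q$. For a simple operator this is an explicit rank condition on the Liv\v{s}ic characteristic function. In infinite dimension, the operator is then a block Jacobi matrix with invertible off-diagonal blocks. In particular, every simple symmetric operator with finite deficiency indices is a band matrix, and every one with indices $(1,1)$ is five-diagonal. The result contains Stone's theorem on Jacobi matrices and Dyukarev's theorem on the possible intermediate deficiency indices. The proof treats the smooth vectors of the operator as a module over the polynomials and approximates it by submodules with compact spectrum, for which generators can be chosen at random.
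\end{abstract}

\tableofcontents

\section{Introduction}

The matricial Hamburger moment problem goes back to M.~G.~Krein \cite{Kr1,Kr2}. Its truncated versions are well understood. In particular, B.~Fritzsche, B.~Kirstein and C.~M\"adler \cite{FKM} used a Schur type algorithm to describe all solutions of the even and odd truncated problems, without any assumption of nondegeneracy, by linear fractional transformations with polynomial coefficients. For the infinite problem there is a comparable theory in the completely indeterminate case, where the polynomials are replaced by an entire Nevanlinna matrix (see \cite{Kr1} and the account in \cite{Dy3}). In general, the solutions correspond to the spectral functions of a symmetric operator (see S.~M.~Zagorodnyuk \cite{Za}). This leaves open which operators occur, and hence what the solution sets can look like. We answer this question for all problems which are not completely indeterminate.

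We first fix some notation. Throughout, $q$ is a positive integer, Hilbert spaces are complex and separable, and a \emph{symmetric} operator is closed and densely defined. We write $n_\pm(T)=\dim\ran(T\pm i)^\perp$ and $n(T)=\max\{n_+(T),n_-(T)\}$. Every symmetric operator is the orthogonal sum of a self-adjoint operator and a \emph{simple} one, that is, one with $\bigcap_{z\notin\R}\ran(T-z)=\{0\}$. A self-adjoint extension of $T$ may act in a larger space. It is \emph{minimal} if no proper reducing subspace contains the original space, and \emph{canonical} if it acts in the original space. For a self-adjoint operator $A$, let $\mac(A;t)$ be the multiplicity function of its absolutely continuous part. The abbreviation ``a.\,e.'' refers to Lebesgue measure unless another measure is named.

Let $s=(s_j)_{j=0}^\infty$ be a \emph{$q\times q$ moment sequence}, so that $s_j=\int_\R t^j\sigma(dt)$ for some non-negative Hermitian $q\times q$ measure $\sigma$. Such a measure is a \emph{solution} of the moment problem. For a column $p\in\C[z]^q$, the number $\|p\|_s^2=\int_\R p^*\,d\sigma\,p$ depends only on $s$ and $p$. Let $T_s$ be the closure of multiplication by $z$ in the Hilbert space obtained from $(\C[z]^q,\|\cdot\|_s)$ by factoring out null vectors and completing. If all block Hankel matrices $[s_{j+k}]_{j,k=0}^l$ are positive definite, then $T_s$ is a \emph{$q\times q$ block Jacobi operator}. By this we mean the closure of the operator defined on finitely supported sequences by a semi-infinite Hermitian block tridiagonal matrix with invertible $q\times q$ off-diagonal blocks. Every block Jacobi operator arises in this way. The problem we study is the following.

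\begin{prob}
Describe, up to unitary equivalence, the operators $T_s$, where $s$ runs through the $q\times q$ moment sequences.
\end{prob}

It is classical that $n(T_s)\le q$, and that the solution is unique if and only if one of the deficiency indices vanishes. The case $n(T_s)=q$ is described by the next theorem.

\begin{thm}[\cite{Kr1}, {\cite[Ch.~VII, \S2]{Be}}, \cite{Ko}]\label{T:Krein}
For a $q\times q$ moment sequence $s$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $n(T_s)=q$.
\item[(ii)] $n_+(T_s)=n_-(T_s)=q$.
\item[(iii)] There are $z_0\in\C\setminus\R$ and $C$ with $|p(z_0)|\le C\|p\|_s$ for all $p\in\C[z]^q$.
\item[(iv)] For each $r>0$ there is $C_r$ with $\max_{|z|\le r}|p(z)|\le C_r\|p\|_s$ for all $p\in\C[z]^q$.
\end{enumerate}
\end{thm}

In this case the problem is called \emph{completely indeterminate}. The sources assume that the Hankel matrices are positive definite. This follows from (iii), because a null vector $p$ is then divisible by $z-z_0$ and the quotient is again a null vector.

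The following was known about our problem. M.~H.~Stone \cite{St} proved that every self-adjoint operator with simple spectrum in an infinite-dimensional space is a Jacobi operator. The scalar indeterminate case was studied by H.~Hamburger \cite{Ha} (see also \cite{BS}). Yu.~M.~Dyukarev \cite{Dy1,Dy2} showed that all pairs $(n_+,n_-)$ with $n_\pm<q$ occur as deficiency indices. Further examples, and tests in terms of the matrix entries, are given in \cite{BM,BMM}. The closest earlier work known to us is due to B.~Nagy \cite{Na}. He related a multiplicity of unbounded operators to generalized Jacobi matrices and determined it for pure maximal symmetric operators, that is, for simple operators with one deficiency index zero. Such an operator is determined by a single integer. When both indices are positive, a simple operator is determined by a holomorphic matrix function, its characteristic function $\Theta$ \cite{Li}. To our knowledge, it was not known which of these functions come from moment problems.

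We prove that an operator $T$ with $n(T)<q$ has the form $T_s$ if and only if every minimal self-adjoint extension of $T$ has spectral multiplicity at most $q$ (Theorem~\ref{T:main}). For simple $T$ this means
\[
 n_-(T)+\rank(I-\Theta^*\Theta)\le q\qquad\text{a.\,e.\ on the unit circle}
\]
(Theorem~\ref{T:simple}). By Theorem~\ref{T:Krein}, this describes the operators of all moment problems which are not completely indeterminate. The rigidity of the completely indeterminate case disappears entirely. For instance, every simple operator with indices $(1,1)$ belongs to a $2\times2$ moment problem. We do not give a new description of the operators with $n(T_s)=q$, and our proof does not produce explicit matrix entries.

The difficulty is that a simple symmetric operator has no smooth vectors with bounded spectral support, so the Weierstrass theorem, which settles the self-adjoint case, is not available. In Section~\ref{S:model} we introduce a substitute for such vectors and show that the resulting modules have $q$ generators. Sections~\ref{S:approx} and~\ref{S:simple} show that these modules approximately exhaust the smooth vectors of a simple operator. Section~\ref{S:sa} adjoins the self-adjoint part. The Baire argument which we use is familiar from the theory of hypercyclic operators. The random perturbation in Section~\ref{S:model} is in the spirit of Frostman's theorem on inner functions. That one generator beyond the deficiency index should suffice is suggested by the Forster--Swan bound in algebra and by two-generator theorems for modules of entire functions \cite{Ab}.

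\section{The Module $\D_T$ and Its Generators}

In this section we turn our problem into a question about generators. Let $T$ be a symmetric operator in $H$ with $n(T)<\infty$. We put $\|f\|_k=\|(T+i)^kf\|$ for $f\in\dom T^k$. These norms increase with $k$, and we give $\D_T=\bigcap_k\dom T^k$ the topology which they define.

\begin{rem}\label{R:codim}
If $Y$ is a closed subspace of finite codimension in a normed space $X$, and $X_0$ is a dense subspace of $X$, then $Y$ has a complement contained in $X_0$. Hence $X_0\cap Y$ is dense in $Y$, and its codimension in $X_0$ equals that of $Y$ in $X$.
\end{rem}

Part (b) of the next lemma is due to K.~Schm\"udgen \cite{Sch}.

\begin{lem}\label{L:basic}
\begin{enumerate}
\item[(a)] The space $H_k=\ran(T+i)^k$ is closed and has codimension $k\,n_+(T)$.
\item[(b)] $\D_T$ is a separable Fr\'echet space, and it is dense in $(\dom T^k,\|\cdot\|_k)$ for all $k\ge0$.
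\item[(c)] Let $Q$ be a bounded operator in a Hilbert space $K$, and let $X\colon\D_T\to K$ be linear and continuous with $XT=QX$. Then $X$ extends to a bounded operator on $H$, and $XT=QX$ on $\dom T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This follows by induction from $H_{k+1}=(T+i)(H_k\cap\dom T)$ and Remark~\ref{R:codim}.

(b) The isometry $(T+i)^k$ maps $\dom T^k$ onto $H_k$, and $\dom T^{k+1}$ onto the dense subspace $H_k\cap\dom T$. Thus each of the separable Hilbert spaces $\dom T^{k+1}$ is dense in the preceding one. The abstract Mittag-Leffler theorem gives the assertion.

(c) Choose $k$ with $\|Xf\|\le C\|f\|_k$. Since $X(T+i)^k=(Q+i)^kX$, the map $X$ is bounded in the norm of $H$ on $(T+i)^k\D_T=H_k\cap\D_T$. By Remark~\ref{R:codim}, $H_k$ has a finite-dimensional complement in $\D_T$, so $X$ is bounded on $\D_T$. Finally, $\D_T$ is a core by (b).
\end{proof}

We regard a tuple $v=(v_1,\dots,v_r)\in\D_T^r$ as a row, and also as a linear map from $\C^r$ to $\D_T$. For a column $p\in\C[z]^r$ we put
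\[
 v\cdot p=\sum_{j=1}^rp_j(T)v_j,\qquad [v]=\{v\cdot p\mid p\in\C[z]^r\}.
\]
For a matrix polynomial $B$ with $r$ rows, the tuple $v\cdot B$ is defined column by column.

\begin{defn}
A \emph{submodule} is a $T$-invariant linear subspace $L\subseteq\D_T$, not necessarily closed. A tuple $v\in L^q$ \emph{generates} $L$ if $[v]$ is dense in $L$. We call $L$ \emph{$q$-good} if the tuples which generate $L$ are dense in $L^q$.
\end{defn}

\begin{rem}\label{R:core}
(a) The image of a $q$-good submodule under a continuous intertwining map is $q$-good.

(b) The operator $T$ is unitarily equivalent to $T_s$ for some $q\times q$ moment sequence $s$ if and only if $[v]$ is a core of $T$ for some $v\in\D_T^q$. Indeed, $s_j=v^*T^jv$ is the moment sequence of $v^*E(\cdot)v$, where $E$ is the spectral measure of any self-adjoint extension, and $\|p\|_s=\|v\cdot p\|$. Conversely, for $T_s$ one takes the $q$ constant unit vectors.
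\end{rem}

\begin{lem}\label{L:baire}
Suppose that for each finite set $\mathcal F\subseteq\D_T$, each $k$ and each $\varepsilon>0$ there is a $q$-good submodule whose $\|\cdot\|_k$-distance from every element of $\mathcal F$ is less than $\varepsilon$. Then the tuples which generate $\D_T$ form a dense $G_\delta$ subset of $\D_T^q$.
\end{lem}

\begin{proof}
Let $U(f,k,\varepsilon)$ be the set of all $v\in\D_T^q$ such that $\|f-v\cdot p\|_k<\varepsilon$ for some $p$. This set is open. Given $v\in\D_T^q$, apply the hypothesis to $\{v_1,\dots,v_q,f\}$ with a large order and a small error. The resulting submodule has a generating tuple close to $v$, and this tuple lies in $U(f,k,\varepsilon)$. So $U(f,k,\varepsilon)$ is dense. Now intersect over a countable dense set of vectors $f$, all $k$, and all rational $\varepsilon>0$, and use Baire's theorem.
\end{proof}

\section{On the Multiplicity of a Symmetric Operator}

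We next study the invariant which appears in our criterion.

\begin{defn}
For a symmetric operator $T$, let $\mult T$ be the supremum of the spectral multiplicities of its minimal self-adjoint extensions.
\end{defn}

\begin{rem}\label{R:mult}
(a) Since an orthogonal sum of minimal extensions is minimal, $\mult T_1\le\mult(T_1\oplus T_2)$.

(b) If $v\in\D_T^q$ and $[v]$ is dense in $H$, then $v_1,\dots,v_q$ form a cyclic set for every minimal self-adjoint extension. Hence $\mult T\le q$.
\end{rem}

For a finite Borel measure $\rho$ with compact support, let $M_\rho$ be multiplication by $t$ in $L^2(\rho)$ or in $L^2(\rho;\C^r)$.

\begin{lem}\label{L:inter}
Let $\rho\ne0$, and let $X\colon H\to L^2(\rho;\C^r)$ be a bounded operator with dense range such that $XT=M_\rho X$ on $\dom T$. Then $\mult T\ge r$.
\end{lem}

\begin{proof}
We may assume $\|X\|<1$. Put $W=(I-X^*X)^{1/2}$. The form
\[
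 \langle WTf,Wf'\rangle=\langle Tf,f'\rangle-\langle M_\rho Xf,Xf'\rangle
\]
is Hermitian on $\dom T$, so $WTW^{-1}$ is symmetric. Let $A'$ be a self-adjoint extension of it. The isometry $f\mapsto(Xf,Wf)$ identifies $M_\rho\oplus A'$ with an extension of $T$. Let $A$ be its minimal part. The projection onto $L^2(\rho;\C^r)$ intertwines the spectral measures of $A$ and $M_\rho$ and has dense range. It therefore maps each cyclic set of $A$ to a cyclic set of $M_\rho$, which has at least $r$ elements.
\end{proof}

Now let $T$ be simple with $n(T)<\infty$. Let $C_T$ be the partial isometry which equals $(T-i)(T+i)^{-1}$ on $\ran(T+i)$ and vanishes on its orthogonal complement. It is completely non-unitary. Its characteristic function $\Theta_T$, in the sense of \cite[Ch.~VI]{SF}, is a contractive holomorphic $n_-(T)\times n_+(T)$ matrix function in the unit disc. Up to normalization it is Liv\v{s}ic's characteristic function of $T$. For a.\,e.\ $t\in\R$ we put
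\begin{equation}\label{E:mT}
 \m_T(t)=n_-(T)+\rank\bigl(I-\Theta_T(\zeta)^*\Theta_T(\zeta)\bigr),\qquad\zeta=\frac{t-i}{t+i}.
\end{equation}

\begin{lem}\label{L:mT}
Let $T$ be simple with $n(T)<\infty$.
\begin{enumerate}
\item[(a)] There is an absolutely continuous minimal self-adjoint extension of $T$ with multiplicity function $\m_T$. In particular, $\m_T\le\mult T$ a.\,e. Moreover, $\m_{-T}(t)=\m_T(-t)$ a.\,e.
\item[(b)] Let $S$ be a maximal symmetric extension of $T$ in $H$, and let $A_1$ be the self-adjoint part of $S$. Then $\m_T(t)=n(T)+\mac(A_1;t)$ a.\,e.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the functional model \cite[Ch.~VI, \S2]{SF}, the minimal unitary dilation $U$ of $C_T$ is multiplication by $\zeta$ in
\[
 L^2(\C^{n_-})\oplus\overline{(I-\Theta_T^*\Theta_T)^{1/2}L^2(\C^{n_+})}.
\]
It agrees with $C_T$ on $\ran(T+i)$, where $C_T$ is isometric. Its inverse Cayley transform is the required extension. The last assertion follows from $C_{-T}=C_T^*$.

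(b) Replacing $T$ by $-T$ if necessary, assume $n=n_-\ge n_+$. Let $\mathsf S_r$ be the unilateral shift of multiplicity $r$. In Sch\"affer's matrix form, $U$ differs from $C_T\oplus\mathsf S_{n_+}\oplus\mathsf S_{n}^*$ by an operator of finite rank. In turn, $C_T$ differs by finite rank from the Cayley transform $U_1\oplus\mathsf S_{n-n_+}$ of $S$, where $U_1$ is the Cayley transform of $A_1$. Hence $U$ is a finite rank perturbation of the orthogonal sum of $U_1$ and the bilateral shift of multiplicity $n$. Unitary operators with a difference of finite rank have unitarily equivalent absolutely continuous parts \cite{BK}.
\end{proof}

\section{On a Class of Submodules with Compact Spectrum}\label{S:model}

We now consider submodules on which $T$ acts, modulo $n$ generators, like a bounded self-adjoint operator. We show that they are $q$-good. The auxiliary facts which we need are proved in the appendices. For a vector $h$, we write $h^*$ for the functional $\langle\cdot,h\rangle$.

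\begin{prop}\label{P:model}
Let $T$ be symmetric with $n(T)<\infty$, and let $1\le n<q$. Let $A$ be a bounded self-adjoint operator in a Hilbert space $K$ such that $n+\mac(A;t)\le q$ a.\,e. Let $\psi\colon\C^n\to K$ be linear, let $g\in\D_T^n$, and let $J\colon K\to\D_T$ be a continuous linear map with
\begin{equation}\label{E:J}
 TJ=JA-g\psi^*.
\end{equation}
Then the submodule $L=[u]$, where $u=(g,J\psi)\in\D_T^{2n}$, is $q$-good. If $\ran\psi$ is cyclic for $A$, then the closure of $L$ contains $JK$.
\end{prop}

\begin{proof}
Iteration of \eqref{E:J} gives
\begin{equation}\label{E:iter}
 T^lJ\psi=JA^l\psi-\sum_{a+b=l-1}T^ag\,\psi^*A^b\psi.
\end{equation}
Hence $L$ contains the range of $JA^l\psi$ for all $l$, which proves the last assertion.

Every element of $L^q$ has the form $u\cdot B_0$ with a $2n\times q$ matrix polynomial $B_0$. Fix $B_0$ and put $B=B_0+Z$, where $Z$ is a constant matrix with independent standard complex Gaussian entries. We show that $u\cdot B$ generates $L$ almost surely. This suffices, since $Z$ is arbitrarily small with positive probability.

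\emph{Step 1: The choice of $Z$.} Let $R=\|A\|$ and $\Delta=[-R-1,R+1]$. For $z\notin[-R,R]$ put
\[
 F(z)=\psi^*(A-z)^{-1}\psi,\qquad
 \Pi=(I+FF^*)^{-1/2}\begin{bmatrix}I&F\end{bmatrix},\qquad
 \Xi=\begin{bmatrix}F\\-I\end{bmatrix}.
\]
The rows of $\Pi(z)$ are an orthonormal basis of the left null space of $\Xi(z)$. Let $a(z)$ be the reciprocal of the $n$-th singular value of the $n\times q$ matrix $\Pi(z)B(z)$.

We denote boundary values from the upper and lower half-planes by subscripts $\pm$. By Lemma~\ref{L:stieltjes}(a), for a.\,e.\ $t$ we have $F_+(t)-F_-(t)=2\pi iW(t)$ with $\rank W(t)\le\mac(A;t)$. The space
\[
 \mathcal V(t)=\{\omega\in\C^{1\times2n}\mid\omega\,\Xi_+(t)\in\C^{1\times n}W(t)\}
\]
therefore has dimension $n+\rank W(t)\le q$. Almost surely, the following three statements hold.
\begin{enumerate}
\item[(I)] $\rank\Pi(z)B(z)=n$ for all $z\in\C\setminus[-R,R]$.
\item[(II)] There is a sequence $\varepsilon_j\downarrow0$ such that both sequences of functions $a(\cdot\pm i\varepsilon_j)$ are bounded in $L^3(\Delta)$.
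\item[(III)] For a.\,e.\ $t$, the map $\omega\mapsto\omega B(t)$ is injective on $\mathcal V(t)$.
\end{enumerate}
To obtain (I), condition on the last $n$ rows of $Z$ and apply Lemma~\ref{L:gauss}(c) to $[I\ \ F]B$. For fixed $z$, the matrix $\Pi(z)Z$ is standard Gaussian. So Lemma~\ref{L:gauss}(b) bounds $\E\,a(z)^3$ independently of $z$, and (II) follows from the theorems of Fubini and Fatou. For fixed $t$, multiply $B(t)$ from the left by a matrix whose rows are an orthonormal basis of $\mathcal V(t)$. Then Lemma~\ref{L:gauss}(a) and Fubini's theorem give (III).

Fix $Z$ with these properties. Let $\ell$ be a continuous linear functional on $\D_T$ which vanishes on $[u\cdot B]$. By the Hahn--Banach theorem, it remains to show that $\ell$ vanishes on $L$, that is, that the formal series
\[
 y(z)=\sum_{l=0}^\infty z^{-l-1}\ell(T^lu)
\]
is zero. We write $y=(\lambda,\kappa)$ with rows $\lambda$ and $\kappa$ of length $n$.

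\emph{Step 2: The series $y$ is holomorphic off $[-R,R]$.} Choose $h\in K$ with $\ell J=h^*$, and put $\eta(z)=h^*(A-z)^{-1}\psi$. From \eqref{E:iter} we get $\kappa=\lambda F-\eta$ as formal Laurent series at infinity. The coefficient of $z^{-l-1}$ in $yB$ is $\ell(T^l(u\cdot B))=0$ for each $l\ge0$. Hence
\begin{equation}\label{E:y}
 y\,\Xi=\eta,\qquad yB=P,
\end{equation}
where $P$ is a row of polynomials. It follows that
\[
 \lambda\begin{bmatrix}I&F\end{bmatrix}B=P+(0,\eta)B.
\]
By (I), some $n\times n$ minor of $[I\ \ F]B$ is not identically zero. Cramer's rule shows that $\lambda$ is the expansion at infinity of a function which is meromorphic in the connected set $\C\setminus[-R,R]$ and of bounded type in both half-planes. By the identity theorem, this function satisfies the last equation. By (I), it has no poles. Thus $y$ is holomorphic in $\C\setminus[-R,R]$, vanishes at infinity, satisfies \eqref{E:y}, and has finite boundary values $y_\pm$ a.\,e.

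\emph{Step 3: An estimate near the real axis.} For $\pm\operatorname{Im}z>0$ put
\[
 y_0=\eta\,(F\pm iI)^{-1}\begin{bmatrix}I&\mp iI\end{bmatrix}.
\]
Then $y_0\Xi=\eta$. Hence $y-y_0=\xi\Pi$ for a row $\xi$, and $\xi\Pi B=P-y_0B$. Consequently,
\[
 |y|\le|y_0|+a\,|P-y_0B|.
\]
By Lemma~\ref{L:stieltjes}(b), the functions $y_0(\cdot\pm i\varepsilon_j)$ are bounded in $L^2(\Delta)$. By (II) and H\"older's inequality, the functions $y(\cdot\pm i\varepsilon_j)$ are bounded in $L^{6/5}(\Delta)$. They are therefore uniformly integrable, and they converge to $y_\pm$ in $L^1(\Delta)$.

Apply Cauchy's formula to the exterior of the rectangle $\Delta+i[-\varepsilon_j,\varepsilon_j]$. The vertical sides contribute nothing in the limit, because $y$ is holomorphic near the ends of $\Delta$. We obtain
\begin{equation}\label{E:cauchy}
 y(z)=\frac1{2\pi i}\int_\Delta\frac{\omega(t)}{t-z}\,dt,\qquad\omega=y_+-y_-,\quad z\notin\Delta.
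\end{equation}

\emph{Step 4: The jump vanishes.} Subtracting the two boundary values in \eqref{E:y} gives $\omega B=0$ and
\[
 \omega\,\Xi_+=(\eta_+-\eta_-)-2\pi i\,\lambda_-W
\]
a.\,e. By Lemma~\ref{L:stieltjes}(a), the right-hand side lies in $\C^{1\times n}W(t)$. So $\omega(t)\in\mathcal V(t)$, and (III) yields $\omega=0$ a.\,e. Now \eqref{E:cauchy} shows that $y=0$.
\end{proof}

\section{On Approximation by Submodules with Compact Spectrum}\label{S:approx}

Our next aim is to construct the data of Proposition~\ref{P:model}. We start from vectors which have bounded spectral support for a self-adjoint extension, and we correct them by small tails which are supported far away. The essential point is that $n$ fixed vectors $g_1,\dots,g_n$ produce all the tails.

\begin{prop}\label{P:approx}
Let $T$ be a symmetric operator in $K$ with $n_+(T)=n_-(T)=n$, where $1\le n<q$, and let $k\ge1$. Let $A$ be a canonical self-adjoint extension of $T$, and let $K_c$ be a reducing subspace on which $A$ is bounded. Suppose that:
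\begin{enumerate}
\item[(i)] $n+\mac(A|_{K_c};t)\le q$ a.\,e.
\item[(ii)] No nonzero subspace of $K_c\cap\dom T$ reduces $A$.
\item[(iii)] $K_c\cap\dom T^k$ has codimension $nk$ in $K_c$.
\end{enumerate}
Then, for each finite set $\mathcal F\subseteq K_c\cap\dom T^k$ and each $\varepsilon>0$, there is a $q$-good submodule of $\D_T$ whose $\|\cdot\|_k$-distance from every element of $\mathcal F$ is less than $\varepsilon$.
\end{prop}

\begin{proof}
Let $E$ be the spectral measure of $A$, and let $R=\|A|_{K_c}\|$. Write $\dom T=\ker\Gamma$, where $\Gamma\colon\dom A\to\C^n$ is onto and continuous in the graph norm. Since $\dom T$ is dense, $\xi\Gamma$ is unbounded in the norm of $K$ for each row $\xi\ne0$. On the other hand, $\Gamma$ is bounded on the spectral subspace of each bounded interval.

Let $K'=E(\R\setminus[-R-1,R+1])K$. Then each $\xi\Gamma$ with $\xi\neq0$ is unbounded on $K'\cap\dom A$. Hence $\Gamma$ maps this space onto $\C^n$, and the restriction $T'$ of $A$ to $K'\cap\ker\Gamma$ is a symmetric operator in $K'$ with indices $(n,n)$. By Lemma~\ref{L:basic}(b), the subspace $\D_{T'}$ of $\D_T$ is dense in $K'$. Below, all resolvents of $A$ are taken in $K'$.

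\emph{Step 1: The tuple $g$.} The bounded map $\Gamma A^{-1}\colon K'\to\C^n$ is onto. So there is $g'\in\D_{T'}^n$ with $\Gamma A^{-1}g'=I$. Given $\delta>0$, choose $g''\in\D_{T'}^n$ such that $e=A^{-1}g'-g''$ has norm less than $\delta$. Then
\[
 \Gamma e=I,\qquad g:=Ae=g'-T'g''\in\D_{T'}^n.
\]
For $t\in[-R,R]$ put $w(t)=\Gamma(A-t)^{-1}g$. Since $(A-t)^{-1}g=e+t(A-t)^{-1}e$, we have, uniformly in $t$,
\begin{equation}\label{E:small}
 \|(A-t)^{-1}g\|=O(\delta),\qquad w(t)=I+O(\delta).
\end{equation}
Here and below, the constants do not depend on $\delta$. We take $\delta$ so small that $w(t)$ is invertible.

\emph{Step 2: The map $J$.} For $f\in K_c$, the $\C^n$-valued measure $\Gamma E(\cdot)f$ is supported in $[-R,R]$ and has total variation at most $C\|f\|$. Define $\psi\colon\C^n\to K_c$ and $X\colon K_c\to K'$ by
\[
 \psi^*f=\int w(t)^{-1}\,\Gamma E(dt)f,\qquad
 Xf=-\int(A-t)^{-1}g\,w(t)^{-1}\,\Gamma E(dt)f.
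\]
The second integrand is continuous in the graph norm of each power of $A$. Hence $X$ is continuous with respect to all these norms. Applying $\Gamma$ and $A$ under the integral gives
\begin{equation}\label{E:X}
 \Gamma Xf=-\Gamma f,\qquad AXf=XAf-g\psi^*f.
\end{equation}
Put $Jf=f+Xf$. Then $\Gamma J=0$ and $AJ=JA-g\psi^*$. As $g\in\D_T^n$, induction shows that $A^lJf\in\dom T$ for all $l$. So $J$ maps $K_c$ continuously into $\D_T$ and satisfies \eqref{E:J}.

If $f\in K_c$ is orthogonal to the cyclic subspace of $\ran\psi$, then the measure $\psi^*E(dt)f=w(t)^{-1}\Gamma E(dt)f$ vanishes. The reducing subspace generated by $f$ then lies in $\ker\Gamma$, and (ii) gives $f=0$. By (i) and Proposition~\ref{P:model}, there is a $q$-good submodule whose closure contains $JK_c$.

\emph{Step 3: Approximation.} Define $\Lambda_0,\Lambda_\delta\colon K_c\to\C^{nk}$ by
\[
 \Lambda_0f=(\Gamma A^lf)_{l=0}^{k-1},\qquad\Lambda_\delta f=(\psi^*A^lf)_{l=0}^{k-1}.
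\]
We have $\ker\Lambda_0=K_c\cap\dom T^k$, so $\Lambda_0$ has a right inverse $Y$ by (iii). By \eqref{E:small}, $\|\Lambda_\delta-\Lambda_0\|=O(\delta)$ and $\|X\|=O(\delta)$. For $f\in\mathcal F$, the vector
\[
 f'=f-Y(\Lambda_\delta Y)^{-1}\Lambda_\delta f
\]
belongs to $\ker\Lambda_\delta$ and satisfies $\|f'-f\|=O(\delta)$. From \eqref{E:X} we get $A^lXf'=XA^lf'$ for $l\le k$. Therefore
\[
 \|Jf'-f\|_k\le\|(A+i)^k(f'-f)\|+\|X(A+i)^kf'\|=O(\delta).\qedhere
\]
\end{proof}

\section{The Case of a Simple Operator}\label{S:simple}

We can now treat simple operators. If the deficiency indices differ, we must pass to an operator with equal indices without raising the absolutely continuous multiplicity on $K_c$. We achieve this by letting finitely many point masses represent the non-self-adjoint part of a maximal symmetric extension.

\begin{prop}\label{P:simple}
Let $T$ be a simple symmetric operator in $H\ne\{0\}$ with $n(T)<q$ and $\m_T\le q$ a.\,e. Then the tuples which generate $\D_T$ form a dense $G_\delta$ subset of $\D_T^q$.
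\end{prop}

\begin{proof}
We verify the hypothesis of Lemma~\ref{L:baire} for given $\mathcal F$, $k\ge1$ and $\varepsilon$. Replacing $T$ by $-T$ if necessary, assume that $n=n_-\ge n_+$, and put $d=n-n_+$. Let $S$ be a maximal symmetric extension of $T$ in $H$. By the Wold decomposition of its Cayley transform, we may assume that
\[
 H=H'\oplus H^2(\C^d),\qquad S=A_1\oplus S_2.
\]
Here $A_1$ is self-adjoint with spectral measure $E_1$, and $S_2$ is multiplication by $z$ on $(z+i)^{-1}H^2(\C^d)$ in the Hardy space of the upper half-plane. Write $\dom T=\ker\Gamma_0$, where $\Gamma_0\colon\dom S\to\C^{n_+}$ is onto and continuous in the graph norm. If $d=0$ or $n_+=0$, the corresponding objects below are absent.

\emph{Step 1: Rational approximation.} The spaces
\[
 \mathcal R_N=E_1([-N,N])H'\oplus\{(z+i)^{-N}p\mid p\in\C[z]^d,\ \deg p<N\}
\]
increase with $N$ and have a dense union in $H$. The operator $(S+i)^{-k}$ maps $H$ isometrically onto $\dom S^k$, and it maps $\mathcal R_N$ into $\mathcal R_{N+k}$. Hence the union of the spaces $\mathcal R_N\cap\dom S^k$ is dense in $\dom S^k$. By Lemma~\ref{L:basic}(a), $\dom T^k$ is closed of codimension $kn_+$ in $\dom S^k$. For $N\ge k$, the space $\mathcal R_N\cap\dom S^k$ has codimension $kd$ in $\mathcal R_N$. By Remark~\ref{R:codim}, we can fix $N$ so large that:
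\begin{enumerate}
\item[(I)] Each element of $\mathcal F$ has $\|\cdot\|_k$-distance less than $\varepsilon/2$ from $\mathcal R_N\cap\dom T^k$.
\item[(II)] $\mathcal R_N\cap\dom T^k$ has codimension $kn$ in $\mathcal R_N$.
\end{enumerate}

\emph{Step 2: An operator with equal indices.} Let
\[
 K=H'\oplus L^2(\R;\C^d)\oplus(\C^d)^N,\qquad A(f_1,f,(c_j))=(A_1f_1,\,tf,\,(jc_j)),
\]
where $A$ has its natural self-adjoint domain. Put $b(z)=(z+i)^{-N}\prod_{j=1}^N(z-j)$. For $x=(f_1,f,(c_j))\in K$ define
\[
 \Phi_x(z)=\frac1{2\pi i}\int_\R\frac{f(t)\,dt}{t-z}+\sum_{j=1}^N\frac{c_j}{j-z},\qquad Vx=(f_1,b\Phi_x).
\]
Then $V\colon K\to H$ is bounded. For $x\in\dom A$ we have
\[
 \Phi_{Ax}=z\Phi_x+\Gamma_1x,\qquad\Gamma_1x:=\frac1{2\pi i}\int_\R f(t)\,dt+\sum_{j=1}^Nc_j.
\]
Since $b(\infty)=1$, it follows that $Vx\in\dom S$ if and only if $\Gamma_1x=0$, and then $SVx=VAx$. Let $\tilde T$ be the restriction of $A$ to
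\[
 \{x\in\dom A\mid Vx\in\dom T\}=\{x\in\ker\Gamma_1\mid\Gamma_0Vx=0\}.
\]
This operator is closed, and
\begin{equation}\label{E:V}
 V\tilde T\subseteq TV,\qquad\dom\tilde T^k=\{x\in\dom A^k\mid Vx\in\dom T^k\}.
\end{equation}

We claim that $\tilde T$ is densely defined and has indices $(n,n)$. The space $\ker\Gamma_1$ is dense in $K$ and has codimension $d$ in $\dom A$. So it suffices to show that $\xi\Gamma_0V$ is unbounded on $\ker\Gamma_1$, in the norm of $K$, for each row $\xi\ne0$. For $(f_1,f)\in\dom S$, the vector $x=(f_1,f,0)$ lies in $\ker\Gamma_1$, and
\[
 \xi\Gamma_0(f_1,f)=\xi\Gamma_0Vx-\xi\Gamma_0(0,(b-1)f).
\]
The last term is bounded by $C\|f\|$, since $(z+i)(b-1)$ is bounded in the upper half-plane. If $\xi\Gamma_0V$ were bounded, then $\xi\Gamma_0$ would be bounded in the norm of $H$. This is impossible, because $\dom T$ is dense. The claim is proved.

\emph{Step 3: Application of Proposition~\ref{P:approx}.} Let
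\[
 K_c=E_1([-N,N])H'\oplus\{0\}\oplus(\C^d)^N.
\]
Then $V$ maps $K_c$ bijectively onto $\mathcal R_N$. We check the hypotheses of Proposition~\ref{P:approx} for $\tilde T$. Condition (i) follows from Lemma~\ref{L:mT}(b), since $\mac(A|_{K_c};t)\le\mac(A_1;t)$. Condition (iii) follows from (II) and \eqref{E:V}. If $x$ lies in a subspace of $K_c\cap\dom\tilde T$ which reduces $A$, then
\[
 Vx=(T-z)V(A-z)^{-1}x\qquad\text{for all }z\notin\R.
\]
As $T$ is simple, $Vx=0$ and hence $x=0$. This is condition (ii).

By (I) and \eqref{E:V}, each element of $\mathcal F$ is within $\varepsilon/2$ of $Vx$ for some $x\in K_c\cap\dom\tilde T^k$. Proposition~\ref{P:approx} provides a $q$-good submodule $L\subseteq\D_{\tilde T}$ which approximates these finitely many vectors $x$ as well as we wish. Since $\|Vx\|_l\le\|V\|\,\|x\|_l$ for all $l$ and all $x\in\dom\tilde T^l$, the submodule $VL$ is $q$-good and has the required property.
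\end{proof}

\section{On Adjoining a Self-Adjoint Part}\label{S:sa}

It remains to add a self-adjoint summand, which we do one cyclic piece at a time. We begin with a condition under which a module with $q$ generators is $q$-good.

\begin{lem}\label{L:rotate}
Let $n(T)<\infty$ and $x\in\D_T^q$. For $z\in\C$, let $\mathcal W(z)$ be the space of all rows $\xi\in\C^{1\times q}$ for which there are $C$ and $k$ with $|\xi p(z)|\le C\|x\cdot p\|_k$ for all $p\in\C[z]^q$. If $\mathcal W(z)\ne\C^{1\times q}$ for all $z\notin\R$, then $[x]$ is $q$-good.
\end{lem}

\begin{proof}
Consider $q\times q$ matrix polynomials $B$ of degree at most $N$, where $N\ge1$. Outside a proper algebraic set, $\det B$ has $qN$ simple zeros $z_j$. After a small translation of the variable, none of them is real. Let $\xi_j$ span the left null space of $B(z_j)$. After multiplying $B$ from the left by a suitable constant matrix close to $I$, we also have $\xi_j\notin\mathcal W(z_j)$ for all $j$. Thus the polynomials $B$ with all these properties are dense, and it suffices to show that $x\cdot B$ generates $[x]$ for each of them.

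Comparison of codimensions shows that $B\,\C[z]^q$ is the common kernel of the functionals $p\mapsto\xi_jp(z_j)$. If a continuous functional $\ell$ vanishes on $[x\cdot B]$, then
\[
 \ell(x\cdot p)=\sum_jc_j\,\xi_jp(z_j)
\]
with constants $c_j$. Replacing $p$ by $\prod_{l\ne j}(z-z_l)\,p$ shows that $c_j\xi_j\in\mathcal W(z_j)$. Hence all $c_j$ vanish, and $\ell=0$ on $[x]$.
\end{proof}

In the rest of this section, $T_1$ is a symmetric operator with $n(T_1)<q$, possibly in the zero space, and $v\in\D_{T_1}^q$ generates $\D_{T_1}$. Further, $\rho$ is a finite Borel measure with compact support, and $T=T_1\oplus M_\rho$, where $M_\rho$ acts in $L^2(\rho)$. Thus $\D_T=\D_{T_1}\oplus L^2(\rho)$.

\begin{lem}\label{L:pair}
Let $c=(c_1,\dots,c_q)$ be a row of bounded Borel functions, and let $x_j=(v_j,c_j)$. Then $[x]$ is $q$-good.
\end{lem}

\begin{proof}
By Lemma~\ref{L:rotate}, it suffices to derive a contradiction from an estimate $|p(z_0)|\le C\|x\cdot p\|_k$ with $z_0\notin\R$. Theorem~\ref{T:Krein}, applied to the moment sequence of the tuple $(T+i)^kx$, turns this estimate into
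\begin{equation}\label{E:loc}
 \max_{|z|\le r}|p(z)|\le C_r\|x\cdot p\|_k\qquad\text{for all }r>0.
\end{equation}

There is no estimate of the form $|p(z_0)|\le C\|v\cdot p\|_l$. Otherwise, by Lemma~\ref{L:basic}(c), the map $v\cdot p\mapsto p(z_0)$ would extend to a bounded map onto $\C^q$ which vanishes on $\ran(T_1-z_0)$, contrary to $n(T_1)<q$. Hence there are $p_j$ with $|p_j(z_0)|=1$ and $v\cdot p_j\to0$ in $\D_{T_1}$. By \eqref{E:loc}, the numbers $\|x\cdot p_j\|_k$ are bounded below. After rescaling, we have $\|x\cdot p_j\|_k=1$ and still $v\cdot p_j\to0$ in $\D_{T_1}$.

By \eqref{E:loc} and Montel's theorem, a subsequence of $(p_j)$ converges locally uniformly to an entire function $P$. Then $\int|(t+i)^kcP|^2d\rho=1$, so $P\ne0$. For each scalar polynomial $\varphi$, we apply \eqref{E:loc} to $\varphi p_j$ and pass to the limit. This gives
\[
 |\varphi(z)P(z)|\le C_{|z|+1}\max_{\supp\rho}|\varphi|.
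\]
If $z\notin\R$, Runge's theorem provides $\varphi$ with $\varphi(z)=1$ which is arbitrarily small on $\supp\rho$. So $P=0$, a contradiction.
\end{proof}

The second step of the next proof adapts the convexity argument behind the Maurey--Nikishin factorization theorem \cite{Ma}.

\begin{prop}\label{P:sa}
If $\mult T\le q$, then the tuples which generate $\D_T$ form a dense $G_\delta$ subset of $\D_T^q$.
\end{prop}

\begin{proof}
\emph{Step 1.} There is no Borel set $\Omega$ with $\rho(\Omega)>0$ for which an estimate
\begin{equation}\label{E:no}
 \int_\Omega|p|^2\,d\rho\le C\|v\cdot p\|_l^2,\qquad p\in\C[z]^q,
\end{equation}
holds. Otherwise, by Lemma~\ref{L:basic}(c), the map $v\cdot p\mapsto p|_\Omega$ would extend to a bounded intertwining operator with dense range in $L^2(\rho|_\Omega;\C^q)$. Its orthogonal sum with the restriction map $L^2(\rho)\to L^2(\rho|_\Omega)$ would give $\mult T\ge q+1$ by Lemma~\ref{L:inter}.

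\emph{Step 2.} We show that for all $l$ and all $\delta\in(0,1)$ there is $p\in\C[z]^q$ with
\begin{equation}\label{E:large}
 \|v\cdot p\|_l\le2\delta,\qquad\rho\{|p|<1/\delta\}\le2(1+q\rho(\R))\,\delta.
\end{equation}
Let $\mathcal C$ be the set of real functions in $L^2(\rho)$ which are majorized $\rho$-a.\,e.\ by a finite sum $\sum_j|p_j|^2$ with $\sum_j\|v\cdot p_j\|_l^2\le1$. This set is convex and contains all non-positive elements of $L^2(\rho)$. If it were not dense in the real space $L^2(\rho)$, there would be $h\ne0$ with $\sup_{w\in\mathcal C}\int hw\,d\rho<\infty$. Necessarily $h\ge0$, and \eqref{E:no} would hold for $\Omega=\{h>\tau\}$ with a small $\tau>0$. So $\mathcal C$ is dense.

In particular, we can choose such a finite family $(p_j)$ with $\sum_j|p_j|^2\ge\delta^{-5}$ outside a set of $\rho$-measure less than $\delta$. Let $p=\delta\sum_j\gamma_jp_j$ with independent standard complex Gaussians $\gamma_j$. Then $\E\|v\cdot p\|_l^2\le\delta^2$. At each point $t$ outside the exceptional set, some coordinate of $p(t)$ is a complex Gaussian of variance at least $\delta^{-3}/q$. So the probability that $|p(t)|<1/\delta$ is at most $q\delta$. Therefore
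\[
 \E\,\rho\{|p|<1/\delta\}\le(1+q\rho(\R))\,\delta.
\]
By Markov's inequality, \eqref{E:large} holds with probability at least $1/4$.

\emph{Step 3.} We verify the hypothesis of Lemma~\ref{L:baire} for a given order $k$. By density, it suffices to treat finitely many vectors $(v\cdot r,\varphi)$ with $r\in\C[z]^q$ and $\varphi\in\C[z]$. Choose $l$ with $l\ge k+\deg\varphi$ for all of them, and choose $p$ according to \eqref{E:large}. Let $\Omega=\{|p|\ge1/\delta\}$. Put $c=p^*/|p|^2$ on $\Omega$ and $c=0$ elsewhere, so that $|c|\le\delta$ and $cp=1_\Omega$. By Lemma~\ref{L:pair}, the submodule $[x]$ with $x_j=(v_j,c_j)$ is $q$-good. It contains
\[
 x\cdot(r+\varphi p)=\bigl(v\cdot r+\varphi(T_1)(v\cdot p),\ cr+\varphi1_\Omega\bigr).
\]
By \eqref{E:large}, this vector tends to $(v\cdot r,\varphi)$ in the norm $\|\cdot\|_k$ as $\delta\to0$.
\end{proof}

\section{Description of the Operators $T_s$}

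We now combine the preceding results to obtain our first main theorem.

\begin{thm}\label{T:main}
Let $T$ be a symmetric operator in $H$ with $n_+(T)<q$ and $n_-(T)<q$.
\begin{enumerate}
\item[(a)] The following statements are equivalent:
\begin{enumerate}
\item[(i)] $T$ is unitarily equivalent to $T_s$ for some $q\times q$ moment sequence $s$.
\item[(ii)] Every minimal self-adjoint extension of $T$ has spectral multiplicity at most $q$.
\item[(iii)] The tuples which generate $\D_T$ form a dense $G_\delta$ subset of $\D_T^q$.
\end{enumerate}
\item[(b)] If $\dim H=\infty$, these statements are also equivalent to:
\begin{enumerate}
\item[(iv)] $T$ is unitarily equivalent to a $q\times q$ block Jacobi operator.
\end{enumerate}
The matrix can be chosen to have $2q+1$ diagonals, with no zero entries on the two outer ones.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The implication (iii)$\Rightarrow$(i) follows from Lemma~\ref{L:basic}(b) and Remark~\ref{R:core}(b). The implication (i)$\Rightarrow$(ii) is Remark~\ref{R:mult}(b).

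Assume (ii). Write $T=T_0\oplus A_0$, where $T_0$ is simple and $A_0$ is self-adjoint. By Remark~\ref{R:mult}(a), every orthogonal summand of $T$ satisfies (ii). By Lemma~\ref{L:mT}(a) and Proposition~\ref{P:simple}, the module $\D_{T_0}$ is $q$-good. (This is trivial if it is zero.) The part of $A_0$ in its spectral subspace $K_N$ for $[-N,N]$ is an orthogonal sum of at most $q$ operators $M_\rho$. Repeated application of Proposition~\ref{P:sa} shows that $\D_{T_0}\oplus K_N$ is $q$-good. These submodules increase with $N$ and have a dense union in $\D_T$. So Lemma~\ref{L:baire} gives (iii).

(b) Clearly (iv) implies (i). Assume (iii). Since $\dim H=\infty$, some member $f$ of a generating tuple is not annihilated by any nonzero polynomial in $T$. Let $U_N$ be the set of all $v\in\D_T^q$ for which the vectors $T^lv_j$ with $0\le l<N$ and $1\le j\le q$ are linearly independent. This set is open, and it contains $(f,T^Nf,\dots,T^{(q-1)N}f)$. On each real line through this point, the Gram determinant of these vectors is a nonzero polynomial. Hence $U_N$ is dense.

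By Baire's theorem, some generating tuple $v$ lies in all $U_N$. The Gram--Schmidt process applied to $v_1,\dots,v_q,Tv_1,\dots,Tv_q,T^2v_1,\dots$ gives an orthonormal basis $(e_j)$ whose linear span is a core. Each $Te_j$ is a linear combination of $e_1,\dots,e_{j+q}$ in which $e_{j+q}$ has a nonzero coefficient. By symmetry, the matrix of $T$ has the stated form. Its off-diagonal $q\times q$ blocks are triangular and invertible.
\end{proof}

Our second main theorem makes the criterion explicit for simple operators.

\begin{thm}\label{T:simple}
Let $T$ be a simple symmetric operator in $H\ne\{0\}$ with $n(T)<q$.
\begin{enumerate}
\item[(a)] $T$ is unitarily equivalent to a $q\times q$ block Jacobi operator if and only if
\[
 n_-(T)+\rank\bigl(I-\Theta_T(\zeta)^*\Theta_T(\zeta)\bigr)\le q\qquad\text{for a.\,e.\ $\zeta$ with $|\zeta|=1$}.
\]
In particular, this is the case whenever $n_+(T)+n_-(T)\le q$.
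\item[(b)] If $n_+(T)=n_-(T)=n$, this condition holds if and only if the absolutely continuous part of one, and then of every, canonical self-adjoint extension has multiplicity at most $q-n$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $H$ is infinite-dimensional, since $T$ is not self-adjoint. Necessity in (a) follows from Theorem~\ref{T:main} and Lemma~\ref{L:mT}(a). Sufficiency follows from Proposition~\ref{P:simple} and Theorem~\ref{T:main}. Part (b) follows from Lemma~\ref{L:mT}(b).
\end{proof}

\begin{cor}\label{C:least}
Let $T$ be a symmetric operator in an infinite-dimensional space.
\begin{enumerate}
\item[(a)] $T$ is unitarily equivalent to a block Jacobi operator of some finite block size if and only if its deficiency indices and the spectral multiplicity of its self-adjoint part are finite.
\item[(b)] In this case the least block size is $\max\{n(T)+1,\mult T\}$, unless $T$ is the operator of a completely indeterminate problem, when it is $n(T)$. For simple $T$, one may replace $\mult T$ by $\operatorname{ess\,sup}\m_T$.
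\end{enumerate}
\end{cor}

\begin{proof}
Necessity in (a) follows from $n(T_s)\le q$ and Remark~\ref{R:mult}. Conversely, write $T=T_0\oplus A_0$ as before. By Theorem~\ref{T:simple} and Remark~\ref{R:mult}(b), $\mult T_0<\infty$. Each minimal self-adjoint extension of $T$ is the orthogonal sum of $A_0$ and such an extension of $T_0$. So $\mult T<\infty$, and Theorem~\ref{T:main} applies. Part (b) follows from Theorems~\ref{T:Krein}, \ref{T:main} and~\ref{T:simple}.
\end{proof}

\begin{exa}
(a) For a self-adjoint operator and $q=1$, Theorem~\ref{T:main} is Stone's theorem.

(b) Let $n_\pm<q$ be given, not both zero. Take the orthogonal sum of $\min\{n_+,n_-\}$ copies of the minimal operator $i\,d/dx$ on $(0,1)$ and $|n_+-n_-|$ copies of the minimal operator $i\,d/dx$ on the appropriate half-line. This operator is simple and has indices $(n_+,n_-)$. By Lemma~\ref{L:mT}(b), $\m_T=\max\{n_+,n_-\}$. So it is a $q\times q$ block Jacobi operator, and we recover Dyukarev's theorem.

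(c) The orthogonal sum of $n$ copies of the minimal operator $-d^2/dx^2$ on $(0,\infty)$ has indices $(n,n)$, and $\m_T(t)=2n$ for $t>0$. Its least block size is exactly $2n$.
\end{exa}

In an indeterminate scalar problem, each solution $\sigma$ for which the polynomials are dense in $L^2(\sigma)$ is discrete. Our last result shows that no such restriction survives for $q=2$, even if $T_s$ has no self-adjoint part.

\begin{cor}
\begin{enumerate}
\item[(a)] Every simple symmetric operator with deficiency indices $(1,1)$ is unitarily equivalent to a $2\times2$ block Jacobi operator with a five-diagonal matrix.
\item[(b)] Let $\rho$ be a finite Borel measure on $\R$ with unbounded support. Then there is an indeterminate $2\times2$ moment sequence $s$, with $T_s$ simple, which has a solution $\sigma$ such that $\operatorname{tr}\sigma$ is equivalent to $\rho$ and $\C[z]^2$ is dense in $L^2(\sigma)$.
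\end{enumerate}
\end{cor}

\begin{proof}
(a) Apply Theorems~\ref{T:simple}(a) and~\ref{T:main}(b) with $q=2$.

(b) Choose Borel sets $\Omega_j\subseteq\{|t|\ge2^j\}$ with $\rho(\Omega_j)>0$, and put $\tau=\rho+\sum_{j\ge1}\rho|_{\Omega_j}/\rho(\Omega_j)$. Then $\tau$ is equivalent to $\rho$, has infinite mass, and satisfies $\int(1+t^2)^{-1}d\tau<\infty$. Let $T$ be multiplication by $t$ on
\[
 \Bigl\{f\in L^2(\tau)\Bigm| tf\in L^2(\tau),\ \int f\,d\tau=0\Bigr\}.
\]
This is a symmetric operator with indices $(1,1)$. It is simple because the functions $(t-z)^{-1}$ with $z\notin\R$ are total in $L^2(\tau)$. By Proposition~\ref{P:simple}, some pair $v=(v_1,v_2)$ generates $\D_T$. In particular, $v(t)\ne0$ for $\tau$-a.\,e.\ $t$. Put $\sigma(dt)=v(t)^*v(t)\,\tau(dt)$, and let $s$ be its moment sequence. Then $T_s$ is unitarily equivalent to $T$, so the problem is indeterminate. The isometry $f\mapsto vf$ from $L^2(\sigma)$ to $L^2(\tau)$ maps $\C[z]^2$ onto the dense space $[v]$. Hence $\C[z]^2$ is dense in $L^2(\sigma)$.
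\end{proof}

\appendix
\section{Some Facts on Gaussian Matrices}

The following elementary facts were used in Section~\ref{S:model}.

\begin{lem}\label{L:gauss}
Let $Z$ be an $r\times q$ matrix with independent standard complex Gaussian entries, and let $Y\in\C^{r\times q}$.
\begin{enumerate}
\item[(a)] If $r\le q$, then $\rank(Y+Z)=r$ almost surely.
\item[(b)] If $r<q$, then the reciprocal $a$ of the $r$-th singular value of $Y+Z$ satisfies $\E\,a^3\le C$, where $C$ depends only on $r$.
\item[(c)] If $r<q$ and $Y(\cdot)$ is holomorphic on an open set $\Omega\subseteq\C$, then almost surely $\rank(Y(z)+Z)=r$ for all $z\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrices of rank less than $r$ form a finite union of complex manifolds of dimension at most $rq-(q-r+1)$. This gives (a). In (c), the exceptional matrices $Z$ form a finite union of holomorphic images of manifolds of dimension at most $rq-(q-r+1)+1<rq$. They are therefore a null set.

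For (b), let $d_j$ be the distance of the $j$-th row of $Y+Z$ from the span of the other rows. Then
\[
 a^2\le\operatorname{tr}\bigl((Y+Z)(Y+Z)^*\bigr)^{-1}=\sum_{j=1}^rd_j^{-2}.
\]
Condition on the other rows, and project onto a two-dimensional subspace orthogonal to them. This gives $d_j\ge|\gamma+c|$, where $\gamma$ is a standard Gaussian vector in $\C^2$ and $c$ is fixed. Since $|x|^{-3}$ is locally integrable in $\R^4$ and the density of $\gamma$ is bounded, $\E|\gamma+c|^{-3}$ is bounded independently of $c$.
\end{proof}

\section{On Stieltjes Transforms of Compactly Supported Measures}

The facts in this appendix are standard. Part (b) is a form of Kato's smoothness estimate.

\begin{lem}\label{L:stieltjes}
Let $A$ be a bounded self-adjoint operator in $K$ with spectral measure $E$, let $\psi\colon\C^n\to K$ be linear, and let $h\in K$. Put $F(z)=\psi^*(A-z)^{-1}\psi$ and $\eta(z)=h^*(A-z)^{-1}\psi$. Let $W$ be the density of the absolutely continuous part of $\psi^*E(\cdot)\psi$.
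\begin{enumerate}
\item[(a)] The functions $F$ and $\eta$ are of bounded type in both half-planes. For a.\,e.\ $t$,
\[
 F_+(t)-F_-(t)=2\pi iW(t),\qquad\rank W(t)\le\mac(A;t),
\]
and $\eta_+(t)-\eta_-(t)\in\C^{1\times n}W(t)$.
\item[(b)] For each $\varepsilon>0$,
\[
 \int_\R\bigl|\eta(t\pm i\varepsilon)\bigl(F(t\pm i\varepsilon)\pm iI\bigr)^{-1}\bigr|^2dt\le\pi\|h\|^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The entries are linear combinations of Stieltjes transforms of positive measures. Hence they are of bounded type, and their jumps are $2\pi i$ times the corresponding densities. In a direct integral representation of the absolutely continuous part of $A$, these densities are $W(t)=\psi(t)^*\psi(t)$ and $h(t)^*\psi(t)$, and the fibre has dimension $\mac(A;t)$. The assertions follow, because $\psi(t)$ and $\psi(t)^*\psi(t)$ have the same null space.

(b) It suffices to consider the upper sign. For $\operatorname{Im}z>0$ let $G(z)=(A-i\psi\psi^*-z)^{-1}$. Then $h^*G\psi=i\eta(F+iI)^{-1}$ and
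\[
 \frac{G-G^*}{2i}=G(\psi\psi^*+\operatorname{Im}z)G^*.
\]
Hence $|\eta(F+iI)^{-1}|^2\le\operatorname{Im}(h^*Gh)$. The function $h^*Gh$ has non-negative imaginary part and behaves like $-\|h\|^2/z$ at infinity. It is therefore the Stieltjes transform of a positive measure of mass $\|h\|^2$, and its imaginary part has integral $\pi\|h\|^2$ over each horizontal line.
\end{proof}

\end{document}
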